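\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ra}{\rightarrow}
\newcommand{\we}{\wedge}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lten}{\otimes^{\mathbf{L}}}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\ch}{{\mathcal H}}
\newcommand{\cp}{{\mathcal P}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\cx}{{\mathcal X}}
\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
\newcommand{\RHom}{\operatorname{\mathsf{RHom}}}
\newcommand{\per}{\operatorname{\mathsf{per}}}
\newcommand{\thick}{\operatorname{\mathsf{thick}}}
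\newcommand{\Tria}{\operatorname{\mathsf{Tria}}}
\newcommand{\im}{\operatorname{\mathsf{im}}}

\begin{document}
\title{Generalized tilting theory by d\'evissage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Tilting theory reached derived categories when Happel \cite{H} showed that a classical tilting module $T$ over a finite dimensional algebra $A$ induces a derived equivalence between $A$ and the endomorphism algebra $B$ of $T$. Rickard \cite{R} and Keller \cite{Ke} developed this into a Morita theory. For infinitely generated $T$ the equivalence is lost, but $\RHom_A(T,?):\cd A\ra\cd B$ remains fully faithful when $T$ is a good tilting module, by work of Bazzoni \cite{B} and Bazzoni, Mantese and Tonolo \cite{BMT}. Yang \cite{Y}, Chen and Xi \cite{CX}, and Bazzoni and Pavarin \cite{BP} placed this functor in a recollement.

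Nicol\'as and Saor\'in gave these results a general form in \cite[Theorem 6.4]{NS}. It concerns a bimodule $T$ over dg categories $\cb$ and $\ca$, with an arbitrary commutative ground ring $k$. Six conditions on $T$ are shown to be equivalent, and a seventh joins them when $\ca$ is $k$-projective. The purpose of this paper is to give a short proof of that result, stated here as Theorem~\ref{main}. We also prove their other, more elementary, main result \cite[Theorem 6.3]{NS}, which is Theorem~\ref{first}.

The difficult part is to deduce from conditions on the module $T$ that $G=\RHom_\ca(T,?)$ is fully faithful and that $F={?}\lten_\cb T$ has a fully faithful left adjoint. In \cite{NS} the first property rests on a duality theory for derived bimodules. This produces a chain of isomorphisms, which must then be identified with the counit. For the second, $F$ is shown to preserve products, Brown representability for the dual supplies a left adjoint, and a lemma on adjoint triples shows that it is fully faithful. For dg algebras, Breaz and Modoi \cite[\S 2]{BM} obtain the first property from another comparison morphism, which again has to be identified with the counit. Yang \cite{Y} works over a field, with the transpose and the double transpose of $T$.

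Here both properties follow from one observation on triangulated categories, Proposition~\ref{key}. If $F$ is fully faithful on compact objects, and if $P$ and $FP$ are compact, then $\Hom(P,Y)\ra\Hom(FP,FY)$ is bijective for \emph{every} $Y$. When these objects $FP$ generate, $F$ restricts to an equivalence whose inverse is the left adjoint, and the same bijection shows that the counit is invertible. As a result, the equivalence of the six conditions needs no dual bimodule, no comparison morphism, no products and no adjoint functor theorem. A dual bimodule appears only for the seventh condition, which asks for one, and there we can work in the homotopy category without biduality.

The ingredients have precedents. The d\'evissage is that of \cite[\S 4.2]{Ke}. Our construction of the left adjoint follows the one Krause gave for the functor from the homotopy category of injectives to the derived category \cite[Theorem 4.2]{Kr}, and Yang \cite[\S 2]{Y} noticed that Krause's recollement agrees with his own for self-injective algebras. What we add is that this argument, which also controls the right adjoint, replaces the whole difficult part of the proof. The remaining implications among the six conditions, and Theorem~\ref{first}, follow \cite{NS} in condensed form (compare also \cite[\S 5]{CX} and \cite[\S 2]{BM}). The dual bimodule is the one used in \cite{NS}, and goes back to \cite[\S 6.2]{Ke}.

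Section~\ref{notation} fixes the language and Section~\ref{triangulated} contains the d\'evissage. Section~\ref{adjunctions} lists the foundational facts from \cite{Ke} that we use; no result of \cite{NS} is assumed. The theorems are proved in Section~\ref{results}. Section~\ref{ground}, which the proofs do not need, shows that the seventh condition can fail if $k$-projectivity is dropped.

\section{Notation and terminology}\label{notation}

Throughout, $k$ is a commutative ring, and dg categories are small and $k$-linear. Coproducts are small, and subcategories are full and closed under isomorphisms. An object $P$ of a triangulated category is \emph{compact} if $\Hom(P,?)$ preserves coproducts.

A triangulated subcategory is \emph{thick} if it is closed under direct summands, and \emph{localizing} if it is closed under coproducts. We write $\thick(\cs)$ and $\Tria(\cs)$ for the thick and the localizing subcategory generated by $\cs$. Taking preimages shows that a triangle functor $\Phi$ sends $\thick(\cs)$ into $\thick(\Phi\cs)$, and sends $\Tria(\cs)$ into $\Tria(\Phi\cs)$ if it preserves coproducts.

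Let $(\Phi,\Psi)$ be an adjoint pair of triangle functors. We use three formal facts freely.
\begin{itemize}
\item $\Phi$ (resp.\ $\Psi$) is fully faithful exactly when the unit (resp.\ counit) is invertible.
\item If the unit is invertible at $X$, then so is the counit at $\Phi X$. If the counit is invertible at $M$, then so is the unit at $\Psi M$.
\item By the five lemma, the objects at which the unit (resp.\ counit) is invertible form a thick subcategory.
\end{itemize}

\section{Results for triangulated categories}\label{triangulated}

In this section $\Phi:\cc\ra\ce$ is a triangle functor and $\cs$ is a set of objects of $\cc$.

\begin{definition}
For $X,Y\in\cc$ we write $X\lhd Y$ if
\[
\Phi:\Hom_\cc(X,\Sigma^nY)\ra\Hom_\ce(\Phi X,\Phi\Sigma^nY)
\]
is bijective for all $n\in\Z$. We call $\Phi$ \emph{graded fully faithful on $\cs$} if $S\lhd S'$ for all $S,S'\in\cs$. We put
\[
\cx_\Phi=\{X\in\cc \mid X\lhd Y\text{ for all }Y\in\cc\}.
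\]
\end{definition}

\begin{proposition}\label{key}
Suppose that $\cc$ and $\ce$ have coproducts and that $\Phi$ preserves them. Suppose also that $\cs$ consists of compact objects, that $\cc=\Tria(\cs)$, and that $\Phi$ is graded fully faithful on $\cs$. Let $\cp$ consist of the objects $P\in\thick(\cs)$ such that $\Phi P$ is compact.
\begin{itemize}
\item[1)] $\cx_\Phi$ is a localizing subcategory containing $\cp$. In particular, if $\Phi S$ is compact for all $S\in\cs$, then $\Phi$ is fully faithful.
\item[2)] If $\ce=\Tria(\Phi\cp)$, then $\Phi$ has a fully faithful left adjoint, and any right adjoint of $\Phi$ is fully faithful.
\end{itemize}
\end{proposition}

\begin{proof}
1) By the five lemma, the condition $X\lhd Y$ defines a thick subcategory in either variable when the other is fixed. Since $\Phi$ preserves coproducts, the condition is stable under coproducts in $X$, so $\cx_\Phi$ is localizing. It is also stable under coproducts in $Y$ when $X$ and $\Phi X$ are compact.

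Let $P\in\cp$. As $P\in\thick(\cs)$, we have $P\lhd S$ for all $S\in\cs$. As $P$ and $\Phi P$ are compact, it follows that $P\lhd Y$ for all $Y\in\Tria(\cs)=\cc$.

2) The restriction of $\Phi$ to $\cx_\Phi$ is fully faithful and preserves coproducts. Its essential image is therefore localizing, and it contains $\Phi\cp$. Hence $\Phi:\cx_\Phi\ra\ce$ is an equivalence. For a quasi-inverse $L$, the definition of $\cx_\Phi$ gives natural bijections
\[
\Hom_\cc(LM,Y)\cong\Hom_\ce(\Phi LM,\Phi Y)\cong\Hom_\ce(M,\Phi Y).
\]
So $L:\ce\ra\cc$ is a fully faithful left adjoint of $\Phi$.

Let $\Psi$ be a right adjoint of $\Phi$, with counit $\varepsilon$. The adjunction bijection is the composition
\[
\Hom_\cc(X,\Psi M)\xrightarrow{\ \Phi\ }\Hom_\ce(\Phi X,\Phi\Psi M)\xrightarrow{\ \varepsilon(M)_*\ }\Hom_\ce(\Phi X,M).
\]
For $X\in\cx_\Phi$ the first map is bijective, and hence so is the second. Every object of $\ce$ is isomorphic to such a $\Phi X$, so $\varepsilon(M)$ is invertible by Yoneda's lemma.
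\end{proof}

\begin{lemma}\label{reflexive}
Let $(\Phi,\Psi)$ be an adjoint pair of triangle functors whose unit is invertible on $\cs$. An object $M\in\ce$ lies in $\thick(\Phi\cs)$ if and only if the counit is invertible at $M$ and $\Psi M\in\thick(\cs)$.
\end{lemma}

\begin{proof}
The objects with the last two properties form a thick subcategory containing $\Phi\cs$. Conversely, these properties give $M\cong\Phi\Psi M\in\thick(\Phi\cs)$.
\end{proof}

\section{Derived categories and adjunctions}\label{adjunctions}

\subsection{Modules}
Let $\ca$ be a dg category. We write $\ch\ca$ and $\cd\ca$ for the homotopy category and the derived category of right dg $\ca$-modules, and $\Hom_\ca$ for the complex of morphisms between two modules. Left modules are modules over $\ca^\op$. The representable right and left modules are $A^\we=\ca(?,A)$ and $A^\vee=\ca(A,?)$. A module $P$ is \emph{$\ch$-projective} if $\Hom_\ca(P,?)$ preserves acyclicity. We call $\ca$ \emph{$k$-projective} if all the complexes $\ca(A,A')$ are $\ch$-projective over $k$.

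We take the following facts from \cite[\S\S 3--5 and 6.1]{Ke}.
\begin{itemize}
\item[(D1)] Each module $M$ has an $\ch$-projective resolution $\mathbf{p}M\ra M$ and an $\ch$-injective resolution $M\ra\mathbf{i}M$. The $\ch$-projective modules form the localizing subcategory of $\ch\ca$ generated by the $A^\we$, and the quotient functor maps it equivalently onto $\cd\ca$. Tensoring with an $\ch$-projective module preserves quasi-isomorphisms.
\item[(D2)] We have $\Hom_{\cd\ca}(A^\we,\Sigma^nM)=H^nM(A)$ and $\cd\ca=\Tria(A^\we,\,A\in\ca)$. The compact objects of $\cd\ca$ are those of $\per\ca=\thick(A^\we,\,A\in\ca)$.
\end{itemize}

\subsection{Bimodules}
From now on $T$ is a dg $\cb$-$\ca$-bimodule. Thus each $T(?,B)$ is a right $\ca$-module and each $T(A,?)$ is a left $\cb$-module. There are three adjoint pairs, with the left adjoint written on the left:
\begin{align*}
F={?}\lten_\cb T&:\ \cd\cb\rightleftarrows\cd\ca\ :G=\RHom_\ca(T,?),\\
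F'=T\lten_\ca{?}&:\ \cd(\ca^\op)\rightleftarrows\cd(\cb^\op)\ :G'=\RHom_{\cb^\op}(T,?),\\
D'=\RHom_{\cb^\op}(?,T)&:\ \cd(\cb^\op)\rightleftarrows(\cd\ca)^\op\ :D=\RHom_\ca(?,T).
\end{align*}
They are derived from the usual adjunctions of dg functors by resolving the variable, with $\mathbf{i}$ for $G$ and $G'$ and with $\mathbf{p}$ for the others. This requires no hypothesis on $k$. By Yoneda's lemma,
\[
FB^\we\cong T(?,B)\cong D'B^\vee,\qquad F'A^\vee\cong T(A,?)\cong DA^\we .
\]
We denote the three units by $\lambda$, $\rho$ and $\sigma$, in this order. The counit of the third pair, read in $\cd\ca$, is $\tau(M):M\ra D'DM$. Consider the conditions
\begin{itemize}
\item[$(\mathrm{U})$] $\lambda(B^\we)$ is invertible for all $B\in\cb$;
\item[$(\mathrm{U}')$] $\rho(A^\vee)$ is invertible for all $A\in\ca$.
\end{itemize}
Following \cite{NS}, we call $T$ \emph{homologically faithfully balanced} when both hold.

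\begin{lemma}\label{units}
\begin{itemize}
\item[1)] $(\mathrm{U})$ holds if and only if $F$ is graded fully faithful on the $B^\we$, if and only if all the $\sigma(B^\vee)$ are invertible.
\item[2)] $(\mathrm{U}')$ holds if and only if $F'$ is graded fully faithful on the $A^\vee$, if and only if all the $\tau(A^\we)$ are invertible.
\end{itemize}
\end{lemma}

\begin{proof}
1) For an adjoint pair $(\Phi,\Psi)$, the map $\Hom(X,Y)\ra\Hom(X,\Psi\Phi Y)\cong\Hom(\Phi X,\Phi Y)$ induced by the unit is the one given by $\Phi$. By (D2), the shifts of the representable modules detect isomorphisms. Hence $\lambda$ (resp.\ $\sigma$) is invertible on the representable modules exactly when $F$ (resp.\ $D'$) is graded fully faithful on them.

The dg functors $B\mapsto B^\we\otimes_\cb T$ and $B\mapsto\Hom_{\cb^\op}(B^\vee,T)$ are both isomorphic to $B\mapsto T(?,B)$. So both conditions say that the action of $\cb$ on $T$ induces bijections
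\[
H^n\cb(B,B')\ra\Hom_{\cd\ca}(T(?,B),\Sigma^nT(?,B'))\qquad(B,B'\in\cb,\ n\in\Z).
\]

2) Apply 1) to $T$ viewed as an $\ca^\op$-$\cb^\op$-bimodule.
\end{proof}

\section{Results for dg categories}\label{results}

\begin{theorem}[{\cite[Theorem 6.3]{NS}}]\label{first}
Put $\ct=\Tria(T(?,B),\,B\in\cb)\subseteq\cd\ca$. These five conditions are equivalent:
\begin{itemize}
\item[1)] $F$ is fully faithful.
\item[2)] $\lambda$ is invertible.
\item[3)] $(\mathrm{U})$ holds and $GF$ preserves coproducts.
\item[4)] $(\mathrm{U})$ holds and $G|_\ct$ preserves coproducts (and is fully faithful).
\item[5)] $(\mathrm{U})$ holds and every $T(?,B)$ is compact in $\ct$.
\end{itemize}
When they hold, $F$ is an equivalence onto $\im F=\ct$, and $(\ct,\ker G)$ is a semi-orthogonal decomposition of $\cd\ca$.
\end{theorem}

\begin{proof}
The functor $F$ preserves coproducts and so takes values in $\ct$. This gives $4)\Rightarrow3)$, without the clause in parentheses. Under 3), the objects at which $\lambda$ is invertible form a localizing subcategory containing the $B^\we$. Thus $3)\Rightarrow2)\Leftrightarrow1)$.

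$1)\Rightarrow4),5)$ The essential image of $F$ is localizing, so it equals $\ct$. Then $F:\cd\cb\ra\ct$ and $G|_\ct$ are quasi-inverse equivalences, and they preserve coproducts and compact objects.

$5)\Rightarrow1)$ By Lemma~\ref{units}, part 1) of Proposition~\ref{key} applies to $F:\cd\cb\ra\ct$.

Finally, $\Hom(\im F,\ker G)=0$ by adjunction. Under 2), $G$ inverts each counit $FGM\ra M$, whose cone therefore lies in $\ker G$.
\end{proof}

\begin{theorem}[{\cite[Theorem 6.4]{NS}}]\label{main}
For a dg $\cb$-$\ca$-bimodule $T$, conditions 1)--6) below are equivalent, and they follow from 7). If $\ca$ is $k$-projective, they also imply 7).
\begin{itemize}
\item[1)] $T$ is homologically faithfully balanced, and $T(A,?)\in\per(\cb^\op)$ for all $A\in\ca$.
\item[2)] $T$ is homologically faithfully balanced, and $A^\we\in\thick(T(?,B),\,B\in\cb)$ for all $A\in\ca$.
\item[3)] $G$ is fully faithful, it preserves compact objects, and its essential image contains all the $B^\we$.
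\item[4)] $(\mathrm{U})$ holds, and $A^\we\in\thick(T(?,B),\,B\in\cb)$ for all $A\in\ca$.
\item[5)] $(\mathrm{U})$ holds, $F'$ is fully faithful, and $G'$ preserves coproducts.
\item[6)] $(\mathrm{U})$ holds, and $F$ has a fully faithful left adjoint.
\item[7)] $(\mathrm{U})$ holds, and for some dg $\ca$-$\cb$-bimodule $T'$ both $({?}\lten_\ca T',F)$ and $(F',T'\lten_\cb{?})$ are adjoint pairs whose left adjoints are fully faithful.
\end{itemize}
\end{theorem}

\begin{proof}
Condition 3) implies $(\mathrm{U})$, since $\lambda$ is invertible on $\im G$ when $G$ is fully faithful. All the other conditions include $(\mathrm{U})$, so we assume it throughout. By Lemma~\ref{units}, we may apply Lemma~\ref{reflexive} to the pairs $(F,G)$ and $(D',D)$, taking for $\cs$ the representable modules. For $M\in\cd\ca$ we obtain three equivalent properties:
\begin{itemize}
\item[a)] $M\in\thick(T(?,B),\,B\in\cb)$;
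\item[b)] the counit $FGM\ra M$ is invertible and $GM\in\per\cb$;
\item[c)] $\tau(M)$ is invertible and $DM\in\per(\cb^\op)$.
\end{itemize}

$1)\Leftrightarrow2)\Leftrightarrow4)$ Condition 4) is a) for all $M=A^\we$. By Lemma~\ref{units}, condition 1) is c) for all $M=A^\we$. So they are equivalent. Together they give 2), and 2) includes 4).

$1)\Leftrightarrow5)$ We have $H^n(G'Y)(A)=\Hom_{\cd(\cb^\op)}(T(A,?),\Sigma^nY)$. Hence $G'$ preserves coproducts exactly when all the modules $T(A,?)\cong F'A^\vee$ are compact. In that case $(\mathrm{U}')$ is equivalent to the full faithfulness of $F'$, by Lemma~\ref{units} and part 1) of Proposition~\ref{key}.

$4)\Rightarrow3),6)$ Every $M\in\per\ca$ satisfies a), and hence b). So $G$ preserves compact objects, and each $A^\we\cong FGA^\we$ is the image of an object of $\per\cb$. By Lemma~\ref{units} and (D2), part 2) of Proposition~\ref{key} applies to $F$. Thus $F$ has a fully faithful left adjoint and $G$ is fully faithful. Lastly, $B^\we\cong GFB^\we$ by $(\mathrm{U})$.

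$3)\Rightarrow4)$ Each $A^\we$ satisfies b), and hence a).

$6)\Rightarrow4)$ Let $L$ be the left adjoint. The functor $\Hom(LA^\we,?)\cong\Hom(A^\we,F?)$ preserves coproducts, so $LA^\we\in\per\cb$. Therefore $A^\we\cong FLA^\we$ satisfies a).

$7)\Rightarrow6)$ This is immediate.

$1)$--$6)\Rightarrow7)$ Assume that $\ca$ is $k$-projective.

\emph{Step 1: we may suppose that every $T(A,?)$ is $\ch$-projective.} The bimodules with this property form a localizing subcategory of the homotopy category of bimodules. It contains the representable ones. Indeed, their values at $A$ are of the form $B^\vee\otimes_k\ca(A,A')$, and
\[
\Hom_{\cb^\op}(B^\vee\otimes_k\ca(A,A'),Y)\cong\Hom_k(\ca(A,A'),Y(B))
\]
is acyclic whenever $Y$ is. By (D1), this subcategory contains the bimodule resolution $\mathbf{p}T$. Replacing $T$ by $\mathbf{p}T$ changes $F$ and $F'$, and hence their adjoints, only up to isomorphism.

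\emph{Step 2: construction of $T'$.} For a left $\cb$-module $N$, let $N^*$ be the right module $B\mapsto\Hom_{\cb^\op}(N,B^\vee)$. Given a right $\cb$-module $X$ and a left $\cb$-module $Y$, consider the evaluation maps, with the Koszul signs,
\begin{align*}
X\otimes_\cb N&\ra\Hom_\cb(N^*,X), & x\otimes n&\mapsto(f\mapsto\pm\, xf(n)),\\
N^*\otimes_\cb Y&\ra\Hom_{\cb^\op}(N,Y), & f\otimes y&\mapsto(n\mapsto\pm\, f(n)y).
\end{align*}
They are dg natural in all variables. For $N=B^\vee$ they are isomorphisms, and $N^*\cong B^\we$. So, for every $N$ in the thick subcategory of $\ch(\cb^\op)$ generated by the $B^\vee$, they are quasi-isomorphisms and $N^*$ is $\ch$-projective. By condition 1), Step 1 and (D1), this applies to $N=T(A,?)$.

Define an $\ca$-$\cb$-bimodule by $T'(?,A)=T(A,?)^*$. Letting $A$ vary, we obtain quasi-isomorphisms of right and of left $\ca$-modules, natural in $X$ and $Y$,
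\[
X\otimes_\cb T\ra\Hom_\cb(T',X),\qquad T'\otimes_\cb Y\ra\Hom_{\cb^\op}(T,Y).
\]
Their targets compute $\RHom$, because all the $T'(?,A)$ and $T(A,?)$ are $\ch$-projective. Taking $X$ and $Y$ to be $\ch$-projective gives $F\cong\RHom_\cb(T',?)$ and $T'\lten_\cb{?}\cong G'$. Hence the two pairs in 7) are adjoint pairs. Their left adjoints are fully faithful by 6) and 5), respectively.
\end{proof}

\section{The hypothesis relative to the ground ring}\label{ground}

Without $k$-projectivity the bimodule $T'$ may fail to exist, even when $F$ is an equivalence. So the left adjoint given by Proposition~\ref{key} is not always a tensor product with a dg $\ca$-$\cb$-bimodule.

\begin{example}
Let $k=\Z$, $R=\Z/4$ and $S=\Z/2$. Let $\widetilde R\ra R$ and $\widetilde S\ra S$ be the Koszul resolutions, that is, exterior algebras on one generator of degree $-1$ with differential $4$ and $2$, respectively. The $\widetilde S$-$\widetilde R$-bimodules $V=S\otimes\widetilde R$ and $W=\widetilde S\otimes R$ both receive a quasi-isomorphism from $\widetilde S\otimes\widetilde R$. They therefore have a common $\ch$-injective resolution $V\ra I\leftarrow W$. Put
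\[
A=\begin{bmatrix}S&V\\0&\widetilde R\end{bmatrix},\qquad
B=\begin{bmatrix}\widetilde S&W\\0&R\end{bmatrix},\qquad
T=\begin{bmatrix}S&I\\0&R\end{bmatrix}.
\]
Matrix multiplication, combined with the above maps to $R$, $S$ and $I$, makes $T$ a dg $B$-$A$-bimodule.

Let $t=\operatorname{diag}(1,1)\in T$. The maps $A\ra T$, $a\mapsto ta$, and $B\ra T$, $b\mapsto bt$, are quasi-isomorphisms. The first gives $T\cong A$ in $\cd A$. The second induces the composition $H^nB\ra\Hom_{\cd A}(T,\Sigma^nT)\cong H^nT$, so $(\mathrm{U})$ holds. Thus condition 4) of Theorem~\ref{main} is satisfied, and $F$ is an equivalence by Theorem~\ref{first}. Writing $e_1,e_2$ for the diagonal idempotents, we have $F(e_1B)\cong e_1T\cong e_1A$.

Suppose that $T'$ is as in 7). Then ${?}\lten_AT'$ is quasi-inverse to $F$, so $e_1T'\cong e_1B$ in $\cd B$. Hence $e_1T'e_2\cong W$ in $\cd R$. Since $2e_1=0$ in $A$, the complex $e_1T'e_2$ consists of $\Z/2$-vector spaces, and so it is isomorphic in $\cd R$ to the sum of its shifted homology modules. It follows that $H^0W=\Z/2$ is a direct summand of the perfect complex $W=(R\xrightarrow{2}R)$. This is impossible, because $\Z/2$ has infinite projective dimension over $\Z/4$.
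\end{example}

\begin{thebibliography}{BMT}

\bibitem[B]{B} S.~Bazzoni, \emph{Equivalences induced by infinitely generated tilting modules}, Proc. Amer. Math. Soc. \textbf{138} (2010), 533--544.

\bibitem[BMT]{BMT} S.~Bazzoni, F.~Mantese and A.~Tonolo, \emph{Derived equivalence induced by infinitely generated $n$-tilting modules}, Proc. Amer. Math. Soc. \textbf{139} (2011), 4225--4234.

\bibitem[BP]{BP} S.~Bazzoni and A.~Pavarin, \emph{Recollements from partial tilting complexes}, J. Algebra \textbf{388} (2013), 338--363; arXiv:1206.5650.

\bibitem[BM]{BM} S.~Breaz and G.~C.~Modoi, \emph{Derived equivalences induced by good silting complexes}, arXiv:1707.07353.

\bibitem[CX]{CX} H.~Chen and C.~Xi, \emph{Good tilting modules and recollements of derived module categories}, Proc. London Math. Soc. \textbf{104} (2012), 959--996; arXiv:1012.2176.

\bibitem[H]{H} D.~Happel, \emph{On the derived category of a finite-dimensional algebra}, Comment. Math. Helv. \textbf{62} (1987), 339--389.

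\bibitem[Ke]{Ke} B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{27} (1994), 63--102.

\bibitem[Kr]{Kr} H.~Krause, \emph{The stable derived category of a noetherian scheme}, Compos. Math. \textbf{141} (2005), 1128--1162; arXiv:math/0403526.

\bibitem[NS]{NS} P.~Nicol\'as and M.~Saor\'in, \emph{Generalized tilting theory}, Appl. Categ. Structures \textbf{26} (2018), 309--368; arXiv:1208.2803.

\bibitem[R]{R} J.~Rickard, \emph{Morita theory for derived categories}, J. London Math. Soc. (2) \textbf{39} (1989), 436--456.

\bibitem[Y]{Y} D.~Yang, \emph{Recollements from generalized tilting}, Proc. Amer. Math. Soc. \textbf{140} (2012), 83--91; arXiv:1006.1227.

\end{thebibliography}
\end{document}
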